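# Averaging under dynamic time warping: inapproximability, XNLP-hardness, and a near-$n^k$ algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulteau, Froese and Niedermeier proved that computing an exact mean of $k$ time series under dynamic time warping is NP-hard and W[1]-hard. We strengthen both statements. On inputs with three distinct values, the optimum is NP-hard to approximate within an almost polynomial factor. On binary inputs, the problem is XNLP-hard in $k$, and hence W[$t$]-hard for every $t$. We also improve the exact running time for $k$ series of length $n$ from $O(n^{2k+1})$ to $n^k\,\mathrm{polylog}\,n$ for every fixed $k$.

## 1. Introduction

A *warping path* between series $z$ and $x$ is a sequence of index pairs from $(1,1)$ to $(|z|,|x|)$ with steps $(1,0)$, $(0,1)$ or $(1,1)$. Let $D_p(z,x)$ be the minimum, over all warping paths, of the sum of $|z[t]-x[i]|^p$ over the pairs $(t,i)$ on the path.

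The input is a list of $k$ rational series $x_j$, each of length at most $n$, with total length $N$. For integers $p,q\ge1$, put
$$F_{p,q}(z)=\sum_j D_p(z,x_j)^{q/p},\qquad \mathrm{OPT}_{p,q}=\inf_z F_{p,q}(z),$$
where $z$ ranges over rational series of any length. **DTW-Mean** is the case $p=q=2$, for which we omit the subscripts.

### Previous results

* **Exact hardness.** Bulteau, Froese and Niedermeier [1] proved that DTW-Mean on binary inputs is NP-hard and W[1]-hard in $k$. Buchin, Driemel and Struijs [2] proved this for all $p,q$ on inputs with three values. These reductions also exclude time $f(k)n^{o(k)}$ under the Exponential Time Hypothesis. Refutations of that hypothesis were announced in 2026 (see [3]), and we do not use it.
* **Approximation.** Buchin, Driemel, van Greevenbroek, Psarros and Rohde [4] note that the known hardness results concern only exact computation, and they leave hardness of approximation open. I know of no earlier result that excludes even a polynomial-time approximation scheme.
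* **Exact algorithms.** The best bound I know is $O(n^{2k+1}2^kk)$, due to Brill et al. [5]. Finding an $O(n^k)$ algorithm is posed as an open problem in [1].

### New results

**Theorem 1.** There is a constant $c$ such that, for all fixed integers $p,q\ge1$, it is NP-hard to approximate $\mathrm{OPT}_{p,q}$ within a factor
$$N^{1/(\log\log N)^c},$$
even if all input entries lie in $\{0,1,2\}$.

For DTW-Mean, three values is the least possible unless P = NP, because binary inputs admit a 2-approximation (Section 2).

XNLP is the class of parameterized problems solvable nondeterministically in time $f(k)N^{O(1)}$ and, simultaneously, space $f(k)\log N$. Hardness for XNLP implies W[$t$]-hardness for every $t$ [6].

**Theorem 2.** Given $k$ binary series and a rational $C$, distinguishing $\mathrm{OPT}\le C$ from $\mathrm{OPT}\ge C+1/k$ is NP-hard, and it is XNLP-complete with parameter $k$. In particular, DTW-Mean on binary inputs is W[$t$]-hard for every $t$.

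**Theorem 3.** An optimal DTW mean of arbitrary rational series can be computed deterministically with
$$O\big(k\,n^k(2+\log_2 n)^{k+1}\big)$$
arithmetic operations and comparisons on rationals of polynomial bit length.

For fixed $k$, Theorem 3 answers the question of [1] up to a polylogarithmic factor. Sections 3, 4 and 5 prove the three theorems. They are independent of each other, and their notation is local.

## 2. Preliminaries

A *run* is a maximal block of equal entries. Runs are numbered from the left, starting at 1. A pair on a warping path is a *mismatch* if its two entries differ.

**Lemma 4.** If a warping path has $e$ mismatches, then the run numbers of the two entries of any pair on it differ by at most $2e$.

*Proof.* The difference starts at 0 and changes by at most 1 per step. If neither end of a step is a mismatch, then both series enter a new run or neither does, so the difference is unchanged. At most $2e$ steps have a mismatch at an end. ∎

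Let $\Gamma=\prod_j\{1,\dots,|x_j|\}$, ordered coordinatewise. A *column* is a pair $a\le b$ in $\Gamma$. It contains the entries $x_j[a_j],\dots,x_j[b_j]$ for all $j$.

Choosing warping paths from a series $z$ of length $\ell$ to all inputs is the same as choosing an *alignment*. This is a sequence of columns $(a^1,b^1),\dots,(a^\ell,b^\ell)$ with
$$a^1=\mathbf 1,\qquad b^\ell=(|x_j|)_j,\qquad a^{t+1}-b^t\in\{0,1\}^k.$$
Column $t$ consists of the entries matched to $z[t]$.

Let $\operatorname{var}(a,b)$ be the minimum over $\mu$ of $\sum(x-\mu)^2$, where $x$ ranges over the entries of the column. The minimum is attained at their average.

**Lemma 5.** OPT is the minimum of $\sum_t\operatorname{var}(a^t,b^t)$ over alignments with $a^{t+1}\ne b^t$ for all $t$. Such alignments have at most $kn$ columns.

*Proof.* By definition, OPT is the infimum of this sum over all alignments. Suppose $a^{t+1}=b^t$. If also $a^{t+1}=b^{t+1}$, delete column $t+1$. Otherwise, increase by one a coordinate in which $a^{t+1}$ is smaller than $b^{t+1}$.

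Either change gives an alignment with fewer entries and no larger cost, so the process terminates. In the resulting alignment, the coordinate sum of $a^t$ strictly increases with $t$. ∎

A column with $\alpha$ zeros and $\beta$ ones has $\operatorname{var}=\alpha\beta/(\alpha+\beta)$. Using its majority value instead of its average costs $\min(\alpha,\beta)$, which is at most twice as much. For binary inputs, the best *binary* series $z$ can be found in polynomial time [5, Theorem 1]. This gives the 2-approximation mentioned above.

## 3. Inapproximability

We reduce a covering problem to the number of letters that must be inserted into one word to make it a supersequence of several others. We then express that number as a DTW cost. Supersequences were also the starting point of the exact hardness proof in [2]. Repeating an instance many times to control changes of alignment is an idea used in [1].

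### 3.1 The covering problem

A *covering instance* consists of a ground set $U=\{1,\dots,u\}$ and $m$ constraints. Constraint $j$ is a list of nonempty *terms* $T_{j,0},\dots,T_{j,\Lambda-1}\subseteq U$. We may repeat terms to give all lists the same length $\Lambda$. A set $S\subseteq U$ is *feasible* if it contains some term of every constraint. Let $\sigma$ be the minimum size of a feasible set.

This is the depth-three Minimum Monotone Satisfying Assignment problem. We use the following theorem of Dinur, Harsha and Kindler. It describes their verifier before the final sequential repetition.

**Fact A** [7, Section 5]. There is a constant $c_0$ such that every language in NP has a PCP verifier with the following properties on inputs of length $s$:

* It uses $O(\log s)$ random bits.
* It makes $Q=O(\log\log s)$ nonadaptive queries over an alphabet $\Sigma$ with $|\Sigma|^Q\le s^{O(1)}$.
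* It has perfect completeness and soundness error $\delta\le s^{-1/(\log\log s)^{c_0}}$.

The next lemma follows the argument of Dinur and Safra [8]; see also Hirahara [9]. We include it for completeness.

**Lemma 6.** Given an input to such a verifier, one can construct in polynomial time a covering instance and a number $\sigma_0$ such that $\sigma\le\sigma_0$ for yes-inputs and $\sigma\ge\frac12(2\delta)^{-1/Q}\sigma_0$ for no-inputs.

*Proof.* Let $m$ be the number of random strings. We may assume that each has an accepted assignment to its queried positions, since otherwise the input is recognizably a no-input. Let $w_i$ count the pairs (random string, query) that ask for proof position $i$. Put $\sigma_0=\sum_iw_i=mQ$.

Create a group of $w_i$ elements for each position $i$ and symbol $a\in\Sigma$. Create one constraint for each random string. It has one term for each accepted assignment to the queried positions, namely the union of the corresponding groups. A proof that is always accepted gives a feasible set of size $\sigma_0$.

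Conversely, let $S$ be feasible with $|S|=g\sigma_0$. Let $L_i$ be the set of symbols whose group at position $i$ lies in $S$. Then $\sum_iw_i|L_i|\le gmQ$. So for at least half of the random strings, the sizes of the $Q$ queried lists sum to at most $2gQ$. By the AM–GM inequality, their product is at most $(2g)^Q$.

Choose each proof symbol independently and uniformly from its list. By feasibility, the lists contain an accepted assignment for every random string. The expected acceptance probability is therefore at least $\frac12(2g)^{-Q}$. For a no-input it is at most $\delta$, which gives the bound on $g$. ∎

### 3.2 From covering to insertions

Given a covering instance, put
$$R=2m\Lambda,\qquad M=Ru,\qquad H=\Lambda M.$$
For each *round* $r\in\{0,\dots,R-1\}$ and each $v\in U$, define the *site*
$$\langle r,v\rangle=\Lambda(ru+v).$$
The sites are distinct multiples of $\Lambda$ in $[1,H]$.

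For a set $A$ of integers, let $Y(A,h)$ be the concatenation of *cells* $0,1,\dots,h$. Cell $i$ is the word $2(01)^M$ if $i\in A$, and $(01)^M$ otherwise. We call the letter 2 a *marker*.

Let $A_0$ be the set of integers that are not sites. For $1\le j\le m$, let
$$A_j=\{\langle r,v\rangle-a:\ 0\le r<R,\ 0\le a<\Lambda,\ v\in T_{j,a}\}.$$
Define
$$y_0=Y(A_0,H+\Lambda-1),\qquad y_j=Y(A_j,H)\quad(1\le j\le m).$$
None of these words has two equal adjacent letters. Write the length of a shortest common supersequence of $y_0,\dots,y_m$ as $|y_0|+\iota$.

The idea is that shifting $y_j$ by $a$ cells selects the term $T_{j,a}$. The markers of that term land on sites, where $y_0$ has no marker. All other markers land on markers of $y_0$.

**Lemma 7.** $R\sigma/2\le\iota\le R\sigma$. In particular, $1\le\iota\le M$.

*Proof. Upper bound.* Let $S$ be a minimum feasible set. Insert a marker at the start of cell $\langle r,v\rangle$ of $y_0$ for every round $r$ and every $v\in S$. This takes $R\sigma$ insertions.

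For each $j\ge1$, choose $a$ with $T_{j,a}\subseteq S$, and map cell $i$ of $y_j$ to cell $i+a$ of the new word. A marker in cell $\langle r,v\rangle-a'$, where $v\in T_{j,a'}$, goes to cell $\langle r,v\rangle+a-a'$. If $a'\ne a$, this is not a multiple of $\Lambda$, so that cell already had a marker. If $a'=a$, then $v\in S$ and we inserted one. Hence $y_j$ is a subsequence of the new word.

*Lower bound.* Suppose $\iota<R\sigma/2$, so that $\iota<M$. Fix a shortest common supersequence $w$ and an embedding of each $y_j$ into it. Define the *address* of a marker of $w$ to be $\lfloor Z/M\rfloor$, where $Z$ is the number of zeros before it.

A marker in cell $i$ of $y_0$ has $iM$ zeros before it. Its image in $w$ has between $iM$ and $iM+\iota$ zeros before it, and so has address $i$. Thus the embedding of $y_0$ uses no marker whose address is a site. Put
$$S_r=\{v\in U: w\text{ has a marker with address }\langle r,v\rangle\}.$$
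It follows that
$$\sum_r|S_r|\le\iota.\tag{1}$$

Now fix $j\ge1$. The *lag* of a marker of $y_j$ is the number of zeros of $w$ that precede its image and are unused by the embedding of $y_j$. The lag is nondecreasing along $y_j$. It is at most $(\Lambda-1)M+\iota<\Lambda M$, because $y_0$ has $(\Lambda-1)M$ more zeros than $y_j$.

Define the *level* of the marker as $\lfloor\text{lag}/M\rfloor$. Levels are nondecreasing and lie in $\{0,\dots,\Lambda-1\}$. A marker in cell $i$ with level $a$ has an image with address $i+a$.

The markers of $y_j$ that come from round $r$ lie in cells $\Lambda ru+1,\dots,\Lambda(r+1)u$. These ranges are disjoint and ordered, so the level is nonconstant on at most $\Lambda-1$ rounds. Since $m(\Lambda-1)<R/2$, there are more than $R/2$ rounds on which the level is constant for every $j\ge1$.

Let $r$ be such a round, and let $a$ be the level of $y_j$ on it. For each $v\in T_{j,a}$, the marker in cell $\langle r,v\rangle-a$ has an image with address $\langle r,v\rangle$. Hence $T_{j,a}\subseteq S_r$. This holds for every $j$, so $S_r$ is feasible. Therefore $\sum_r|S_r|>R\sigma/2$, contradicting (1). ∎

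### 3.3 From insertions to a mean

Put
$$\theta=q/p,\qquad K=m(|y_0|+M)^q,\qquad W=K^pM.$$
Obtain $x_j$ from $y_j$ by repeating every letter $W$ times. The instance consists of $K$ copies of $x_0$ and one copy of each of $x_1,\dots,x_m$. It has polynomial size for fixed $p,q$.

**Lemma 8.** $2^{-q}K(\iota/2)^\theta\le\mathrm{OPT}_{p,q}\le2^{q+1}K\iota^\theta$.

*Proof. Upper bound.* Use a shortest common supersequence $w$ as the mean. Match each run of $x_j$ to the image in $w$ of the corresponding letter of $y_j$. Match each remaining position of $w$ to the last entry of the preceding run, or to the first entry of $x_j$ if no run precedes it.

This gives $D_p(w,x_j)\le2^p(|w|-|y_j|)$. Hence
$$F_{p,q}(w)\le2^q\big(K\iota^\theta+m|w|^\theta\big)\le2^{q+1}K\iota^\theta.$$

*Lower bound.* Take any $z$, with optimal warping paths. Round each entry of $z$ to a nearest element of $\{0,1,2\}$, obtaining $\bar z$. Every pair that is a mismatch for $\bar z$ costs at least $2^{-p}$ for $z$.

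Suppose all pairs involving some input run are mismatches. Then
$$F_{p,q}(z)\ge(2^{-p}W)^\theta=2^{-q}K^qM^\theta\ge2^{-q}K\iota^\theta.$$

Otherwise, every input run is matched to an equal entry of $\bar z$. Consecutive runs of an input have different values, so these entries lie in strictly increasing runs of $\bar z$. The sequence of run values of $\bar z$ is therefore a common supersequence of $y_0,\dots,y_m$.

Thus $\bar z$ has at least $|y_0|+\iota$ runs, while $x_0$ has $|y_0|$. By Lemma 4 applied to the last pair, the path to each copy of $x_0$ has at least $\iota/2$ mismatches. So $F_{p,q}(z)\ge K(2^{-p}\iota/2)^\theta$. ∎

**Proof of Theorem 1.** Lemmas 7 and 8 give
$$\mathrm{OPT}_{p,q}=\Theta\big(K(R\sigma)^{q/p}\big),$$
with constants depending only on $p$ and $q$. By Lemma 6 and Fact A, yes-inputs and no-inputs are separated by a factor
$$\Omega\big((2\delta)^{-\theta/Q}\big)\ \ge\ s^{\Omega(1/(\log\log s)^{c_0+1})}.$$
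Since $N\le s^{O(1)}$, this exceeds $N^{1/(\log\log N)^{c_0+2}}$ for large $s$. ∎

**Remarks.** The proof only needs run lengths of at least $W$, so the input series can be made pairwise distinct. The Sliding Scale Conjecture (see [7]) would give Fact A with $Q=O(1)$ and $\delta=1/s$. The same proof would then give hardness within $N^\varepsilon$ for some $\varepsilon>0$.

## 4. XNLP-completeness on binary inputs

In Longest Common Subsequence (LCS), we are given words $s_1,\dots,s_r$ and an integer $L$. The question is whether the words have a common subsequence of length $L$.

**Fact B.** LCS is NP-hard [10]. With parameter $r$, it is XNLP-complete under parameterized logspace reductions [11]; see also [6].

We pass through a counter problem inspired by the nondecreasing counter machines of [6]. As in [1], the reduction to DTW-Mean uses the concavity of the column cost.

### 4.1 Counter programs

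A *counter program* has counters $c_1,\dots,c_h$, initially zero, and targets $d_1,\dots,d_h$. It also has a list of instructions $(i,j,\delta)$ with $i\ne j$ and $\delta\in\mathbb Z$. All numbers are written in unary.

An execution goes through the list once. If $c_i-c_j=\delta$ when the instruction $(i,j,\delta)$ is reached, the instruction *may fire*, which increments both $c_i$ and $c_j$. The program is *feasible* if some execution ends with every counter equal to its target.

**Lemma 9.** LCS with $r$ words reduces in logarithmic space to feasibility of a program with $2r+1$ counters.

*Proof.* Let the words have length at most $m$ and letters in $\{1,\dots,B-1\}$. We may assume $1\le L\le m$. Put $V=B(m+1)$, and let $Z$ be the set of multiples of $B$ in $[-V,V]$.

The counters are $a_0,\dots,a_r$ and $v_1,\dots,v_r$. We write $v_0$ for the constant 0. We use two macros, in which $\tau_j$ denotes the number of earlier `test` macros in the program that involve index $j$.

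* `raise`$(j)$, for $j\ge1$, consists of $V$ copies of the instruction $(a_j,v_j,\tau_j)$.
* `test`$(i,j,A)$ consists of the instructions $(a_i,a_j,\alpha+\tau_i-\tau_j)$, one for each $\alpha\in A$.

For $j\ge1$, the target of $v_j$ is $V$, and the target of $a_j$ is $V$ plus the total number of tests involving $j$. The target of $a_0$ is the total number of tests involving 0.

At most one instruction of a test can fire, because firing preserves $a_i-a_j$. Moreover, $a_j-v_j$ always equals the number of tests involving $j$ that have fired. So an execution that reaches the targets fires every test. It then satisfies $a_j=v_j+\tau_j$ between macros.

Under this invariant, `raise`$(j)$ can increase $v_j$ by any amount from 0 to $V$. Also, `test`$(i,j,A)$ can fire exactly when $v_i-v_j\in A$. The program is therefore feasible exactly when the values $v_1,\dots,v_r$ can be raised so that they pass all tests and end at $V$.

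The program repeats the following three steps $L$ times.

1. For each $j\ge1$: `raise`$(j)$, then `test`$(j,0,\{Bi+s_j[i]:1\le i\le|s_j|\})$.
2. For each $j\ge2$: `test`$(j,1,Z)$.
3. For each $j\ge1$: `raise`$(j)$, then `test`$(j,0,Z)$.

Step 1 selects a position in each word. Step 2 checks that the selected letters agree. Step 3 moves each $v_j$ to a multiple of $B$, which forces the next selected position to be strictly larger. So a feasible program yields a common subsequence of length $L$.

Conversely, follow the positions $i$ of a common subsequence. Set $v_j=Bi+s_j[i]$ in step 1. In step 3, set $v_j=B(i+1)$, except in the last repetition, where we set $v_j=V$.

All numbers are polynomially bounded, and each $\tau_j$ can be recomputed by counting. The construction therefore takes logarithmic space. ∎

### 4.2 The binary series

Consider a program with $h$ counters and $T$ instructions. Let $\Delta$ be the largest $|\delta|$ in an instruction, and assume $D:=\sum_jd_j\ge1$. Put
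$$G=2\Delta+8D,\quad \ell=(T+1)G,\quad W=16D,\quad k=7h,\quad \gamma=1-\frac2k,\quad C=\gamma D.$$

Call a run of ones a *peak* and a run of zeros a *valley*. Set $d_0=0$. For $0\le j\le h$, the series $x_j$ begins and ends with a peak and has $\ell+d_j$ valleys. All runs are *heavy*, meaning of length $W$, with the following exceptions:

> If instruction number $e\in\{1,\dots,T\}$ is $(i,j,\delta)$, then valley $eG+\delta$ of $x_i$ and valley $eG$ of $x_j$ are *light*, meaning of length 1.

The instance consists of $6h$ copies of $x_0$ and one copy of each of $x_1,\dots,x_h$. It has $k$ series and can be constructed in logarithmic space.

Within a series, light valleys appear in the order of their instructions. Moreover,
$$\text{light valleys of different instructions have valley numbers at least }8D\text{ apart.}\tag{2}$$

**Lemma 10.** If the program is feasible, then $\mathrm{OPT}\le C$.

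*Proof.* Fix a successful execution. It fires $D/2$ instructions. Call their light valleys *selected*. Every series then has exactly $\ell$ unselected valleys.

Suppose instruction $e=(i,j,\delta)$ fires at counter values $c_i,c_j$. Both of its valleys are preceded by the same number of unselected valleys, namely
$$\pi_e=eG+\delta-1-c_i=eG-1-c_j.$$
The numbers $\pi_e$ are distinct, since $0\le c_j\le D<G$.

Construct $z$ from the word $1(01)^\ell$ as follows. For each fired instruction $e$, replace the 1 that is preceded by exactly $\pi_e$ zeros with the three entries $1,\gamma,1$.

Match the unselected valleys of each series to the zeros of $z$ in order. Match each selected valley to its entry $\gamma$, and match the peaks to the ones. A series not involved in a fired instruction has a single peak at the corresponding triple $1,\gamma,1$. It matches exactly one entry of that peak to $\gamma$.

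Only the $D/2$ entries $\gamma$ incur a cost. Each costs $2\gamma^2+(k-2)(2/k)^2=2\gamma$. ∎

**Lemma 11.** If $\mathrm{OPT}<C+1/k$, then the program is feasible.

*Proof.* Fix $z$ with $F(z)<C+1/k$, and note that $C+1/k<D$. Fix optimal warping paths, using the same path for all copies of $x_0$. The *cost of column* $t$ is the sum of $(x-z[t])^2$ over its entries $x$.

For each run of $x_1,\dots,x_h$, with value $b$ say, choose an *anchor*. This is a column $t$ that meets the run and, among such columns, minimizes $|z[t]-b|$. Anchors are nondecreasing along each series. A heavy run contributes at least $W(z[t]-b)^2$ to $F(z)<D$, so its anchor satisfies
$$|z[t]-b|<1/4.\tag{3}$$

Call a run with value $b$ *lost* if its anchor contains an entry of $x_0$ with value $1-b$. Otherwise call it *kept*. Let $\lambda_t$ be the number of lost runs anchored at $t$.

**Step 1: the series $x_j$ has at least $d_j$ lost runs.**

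The anchor of a kept run meets exactly one run of $x_0$, and that run has the same value. This defines a nondecreasing, value-preserving map from the kept runs of $x_j$ to the runs of $x_0$. Hence the word formed by the values of the kept runs has at most $2\ell+1$ runs.

The word formed by the values of all runs of $x_j$ has $2(\ell+d_j)+1$ runs. Deleting one letter from a word reduces its number of runs by at most two. So at least $d_j$ runs are lost.

**Step 2: column $t$ costs at least $\gamma\lambda_t$. It costs at least $\gamma\lambda_t+1/k$ unless $\lambda_t=0$ or its lost runs are exactly the two light valleys of one instruction.**

Suppose first that a heavy lost run is anchored at $t$. By (3), the copies of $x_0$ contribute at least $6h(3/4)^2=27h/8$ to this column.

By (2), any four consecutive runs of a series include a heavy peak and a heavy valley. By (3), these two cannot share an anchor. So each series has at most three runs anchored at $t$, and $\lambda_t\le3h$. The cost is therefore at least $\lambda_t+3h/8\ge\gamma\lambda_t+1/k$.

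Now suppose that $\lambda_t\ge1$ and all lost runs anchored at $t$ are light. Round $z$ entrywise to a nearest binary series $\bar z$. Each mismatch for $\bar z$ costs at least $1/4$, so each path has fewer than $4D$ mismatches. By Lemma 4, the run number of every entry in column $t$ differs from that of $\bar z[t]$ by less than $8D$.

Valley number $v$ has run number $2v$. Hence any two valleys meeting column $t$ have valley numbers less than $8D$ apart. By (2), the lost runs anchored at $t$ belong to a single instruction, and $\lambda_t\le2$.

Choose one entry of column $t$ from each of the $k$ series. Take the zero from each lost valley, a one from each copy of $x_0$, and any entry from each remaining series. The number $\alpha$ of chosen zeros satisfies $\lambda_t\le\alpha\le h<k/2$. So the column costs at least
$$\frac{\alpha(k-\alpha)}k\ge\frac{\lambda_t(k-\lambda_t)}k.$$
This equals $\gamma+1/k$ if $\lambda_t=1$, and $2\gamma$ if $\lambda_t=2$.

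**Step 3: extracting an execution.**

We have $F(z)<\gamma D+1/k$ and $\gamma\ge1/k$. Steps 1 and 2 therefore force two conclusions:

* Each $x_j$ has exactly $d_j$ lost runs.
* The lost runs come in pairs. Each pair consists of the two light valleys of one instruction, and they have a common anchor.

Fire exactly these instructions. The counters reach their targets, so it remains to check that each firing is allowed.

Each $x_j$ has $\ell$ kept valleys, and any two of them are separated by a kept peak. The map from Step 1 therefore sends them bijectively, in order, to the $\ell$ valleys of $x_0$.

Consider a fired instruction $e=(i,j,\delta)$ with common anchor $t$. Choose a peak of $x_0$ that meets column $t$, and let $\pi$ be the number of valleys of $x_0$ before it. No kept valley is anchored at $t$, since this column contains a one of $x_0$.

So, in both $x_i$ and $x_j$, kept valleys before the lost valley have anchors before $t$ and map before the chosen peak. Likewise, kept valleys after it map after the peak. Hence each of the two lost valleys is preceded by exactly $\pi$ kept valleys.

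The numbers of lost valleys preceding them are the current counter values $c_i$ and $c_j$. Thus
$$eG+\delta-1-c_i=\pi=eG-1-c_j,$$
which gives $c_i-c_j=\delta$. ∎

**Proof of Theorem 2.** Lemmas 9–11 give a logspace reduction from LCS with $r$ words to the stated problem with $k=14r+7$ series. Both hardness claims follow from Fact B.

For membership, guess an alignment with at most $kn$ columns, one column at a time. This suffices by Lemma 5. Store the current column and the running sum of the column costs, rounding each cost up to a multiple of $1/(2k^2n)$. The total rounding error is at most $1/(2k)$. Accept if the final sum is less than $C+1/k$. This takes polynomial time, and space $O(k)$ times the logarithm of the input size. ∎

## 5. The exact algorithm

Assume $n\ge2$, since the case $n=1$ is immediate. Let $f(b)$ be the optimum for the prefixes ending at $b\in\Gamma$. Lemma 5 gives the following recurrence, which is essentially that of [5]:
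$$H(\mathbf 1)=0,\qquad H(a)=\min_{\substack{v\in\{0,1\}^k\setminus\{0\}\\ a-v\in\Gamma}}f(a-v)\quad(a\ne\mathbf 1),$$
$$f(b)=\min_{a\le b}\big(H(a)+\operatorname{var}(a,b)\big).$$

The bottleneck is the minimum over all $a\le b$. Define the polynomials
$$P_b(\mu)=\sum_j\sum_{i\le b_j}(x_j[i]-\mu)^2,\qquad E_a(\mu)=H(a)-P_{a-\mathbf 1}(\mu).$$
Let $J$ be a compact interval of positive length, with rational endpoints, that contains all input values. Then
$$f(b)=\min_{a\le b}\ \min_{\mu\in J}\big(E_a(\mu)+P_b(\mu)\big).\tag{4}$$
The leading coefficient of $P_b$ is an integer in $[1,kn]$.

Treating the cost as a function of the last mean $\mu$ is familiar from changepoint detection [12]. We show how to evaluate many minima of the form (4) at once.

### 5.1 Batched minimization

**Lemma 12.** Suppose we are given $\alpha$ rational polynomials $E_1,\dots,E_\alpha$ of degree at most two. Suppose we are also given $\beta$ queries $(w,S)$, with $w\in\{1,\dots,\nu\}$ and $S$ rational. Then all the values
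$$\min_i\ \min_{\mu\in J}\big(E_i(\mu)+w\mu^2-2S\mu\big),$$
together with minimizing indices $i$, can be computed with $O((\alpha+\beta)\log(\alpha+\beta+\nu))$ operations.

*Proof.* Two distinct polynomials of degree at most two agree in at most two points. So the lower envelope $E=\min_iE_i$ on $J$ has at most $2\alpha-1$ pieces, and divide and conquer computes it in $O(\alpha\log(2\alpha))$ steps [13]. Let the pieces be closed intervals $I_1,I_2,\dots$ from left to right, and put
$$\varphi_r(w,S)=\min_{\mu\in I_r}\big(E(\mu)+w\mu^2-2S\mu\big).$$
A query asks for $\min_r\varphi_r(w,S)$. We use two monotonicity properties.

**(a)** *For $r<r'$ and fixed $w$, the difference $\varphi_r-\varphi_{r'}$ is nondecreasing in $S$.*

To see this, choose $\xi$ with $\max I_r\le\xi\le\min I_{r'}$. Then $\varphi_r+2S\xi$ is a minimum of nondecreasing functions of $S$. Similarly, $\varphi_{r'}+2S\xi$ is a minimum of nonincreasing functions of $S$.

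Given pieces $r^-<r<r^+$, call $r$ *useful at $w$* if some real $S$ satisfies
$$\varphi_r(w,S)<\varphi_{r^-}(w,S)\quad\text{and}\quad\varphi_r(w,S)\le\varphi_{r^+}(w,S).$$

**(b)** *For fixed $r^-$ and $r^+$, if $r$ is useful at $w$, then it is useful at every $w'>w$.*

To see this, take a witness $S$ and a point $\mu^*\in I_r$ that attains $\varphi_r(w,S)$. Put $S'=S+(w'-w)\mu^*$. Passing from $(w,S)$ to $(w',S')$ adds $(w'-w)(\mu-\mu^*)^2$ to the objective, up to a constant independent of $\mu$. Apart from that constant, $\varphi_r$ is unchanged and $\varphi_{r^\pm}$ do not decrease.

*Maintaining the pieces.* Process the queries in decreasing order of $w$. Keep an ordered list of pieces, initially all of them. From now on, $r^-$ and $r^+$ denote the current neighbours of $r$ in this list.

Before answering a query with first coordinate $w$, delete interior pieces that are not useful at $w$, one at a time, until none remains. By (b), a deleted piece is not useful at any $w'\le w$. So for all such $w'$ and all $S$, one of its two neighbours is at least as good. Thus deletions never change the answer to a remaining query.

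To find the deletions, give each interior piece a key: the largest $w\in\{1,\dots,\nu\}$ at which it is not useful, or 0 if there is none. By (b), binary search finds a key with $O(\log(2\nu))$ tests. Store the keys in a max-heap. A deletion changes at most two other keys, and there are $O(\alpha)$ deletions in total.

*Answering a query.* Now every interior piece is useful at $w$. For each piece $r$ except the last, let
$$X_r=\{S\in\mathbb R:\varphi_r(w,S)\le\varphi_{r^+}(w,S)\}.$$
By (a), each $X_r$ is downward closed. If $r$ is interior, its usefulness gives a point of $X_r\setminus X_{r^-}$, so $X_{r^-}\subset X_r$.

Hence, for any fixed $S$, the values $\varphi_r(w,S)$ along the list first strictly decrease and then never decrease. Store the list in a balanced search tree with neighbour pointers. Binary search then finds a minimizing piece with $O(\log(2\alpha))$ tests.

Let $E_i$ be the polynomial of that piece. The minimum of $E_i(\mu)+w\mu^2-2S\mu$ over all of $J$ is at most the value on that piece, and at least the overall minimum. So it is the answer, and it is a rational number computable with $O(1)$ operations.

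*Cost of the tests.* Each endpoint of a piece is an endpoint of $J$ or a specified root of some $E_i-E_{i'}$. Every test above, including those used to build the envelope, is therefore one of finitely many fixed first-order formulas over the reals, evaluated at $O(1)$ rational numbers. By Tarski's quantifier elimination, each such formula is equivalent to a fixed Boolean combination of polynomial sign conditions. So each test takes $O(1)$ rational operations. ∎

### 5.2 Proof of Theorem 3

We use multidimensional divide and conquer [14]. For each $j$, build a balanced binary tree on $\{1,\dots,|x_j|\}$. Consider the following pairs of intervals $(I,I')$:

* $(\{i\},\{i\})$ for each leaf $i$;
* (leaves of the left subtree, leaves of the right subtree) for each internal node.

Every pair of indices $i\le i'$ lies in exactly one product $I\times I'$. Each index lies in at most $\lambda=1+\lceil\log_2n\rceil$ of the first intervals, and in at most $\lambda$ of the second intervals.

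Choosing one such pair in each coordinate gives a pair of boxes $A=\prod_jI_j$ and $B=\prod_jI_j'$. The sets $A\times B$ partition $\{(a,b)\in\Gamma^2:a\le b\}$, and
$$\sum_{(A,B)}(|A|+|B|)\le2\lambda^kn^k.\tag{5}$$

Initialize $f$ to $+\infty$, and visit the points $g\in\Gamma$ in lexicographic order. At $g$, do the following.

1. Compute $H(g)$.
2. For each box pair $(A,B)$ in which $B$ has least corner $g$, apply Lemma 12. Use the polynomials $E_a$ for $a\in A$, and one query for each $b\in B$, given by the two nonconstant coefficients of $P_b$. Add the constant term of $P_b$ to the answer, and lower $f(b)$ to this value if it is smaller.

We check by induction that all values are available when needed. Step 1 uses $f$ only at earlier points. In step 2, every $a\in A$ satisfies $a\le g$, so $H(a)$ is known. After step 2, every box pair with $g\in B$ has been processed, because the least corner of its $B$ is at most $g$. So $f(g)$ is correct by (4).

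The coefficients of each polynomial take $O(k)$ operations, using prefix sums of the entries and of their squares. With $\nu=kn$, Lemma 12 handles a box pair in $O((|A|+|B|)\,k\log n)$ operations. By (5), these costs sum to $O(k\,n^k\lambda^{k+1})$. Computing all values of $H$ takes $O(k2^kn^k)$ operations, which is within this bound.

Each value of $f$ or $H$ is a sum of at most $kn$ column costs, so all numbers have polynomial bit length. Finally, store the minimizers and trace back an optimal alignment. Its column averages form an optimal mean. ∎

## 6. What remains open

These results do not decide whether binary inputs admit an approximation factor below 2. They also leave open whether the factor in Theorem 1 can be raised to $N^\varepsilon$ assuming only P ≠ NP, and whether the logarithmic factors in Theorem 3 can be removed.

## References

1. L. Bulteau, V. Froese, R. Niedermeier. Tight hardness results for consensus problems on circular strings and time series. *SIAM J. Discrete Math.*, 2020. arXiv:1804.02854.
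2. K. Buchin, A. Driemel, M. Struijs. On the hardness of computing an average curve. SWAT 2020. arXiv:1902.08053.
3. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
4. M. Buchin, A. Driemel, K. van Greevenbroek, I. Psarros, D. Rohde. Approximating length-restricted means under dynamic time warping. arXiv:2112.00408.
5. M. Brill, T. Fluschnik, V. Froese, B. Jain, R. Niedermeier, D. Schultz. Exact mean computation in dynamic time warping spaces. *Data Min. Knowl. Discov.*, 2019. arXiv:1710.08937.
6. H. L. Bodlaender, C. Groenland, J. Nederlof, C. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. FOCS 2021. arXiv:2105.14882.
7. I. Dinur, P. Harsha, G. Kindler. Polynomially low error PCPs with polyloglog $n$ queries via modular composition. STOC 2015. arXiv:1505.06362.
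8. I. Dinur, S. Safra. On the hardness of approximating label-cover. *Inform. Process. Lett.*, 2004.
9. S. Hirahara. NP-hardness of learning programs and partial MCSP. FOCS 2022.
10. D. Maier. The complexity of some problems on subsequences and supersequences. *J. ACM*, 1978.
11. M. Elberfeld, C. Stockhusen, T. Tantau. On the space and circuit complexity of parameterized problems: classes and completeness. *Algorithmica*, 2015.
12. G. Rigaill. A pruned dynamic programming algorithm to recover the best segmentations with 1 to $K_{\max}$ change-points. *J. Soc. Fr. Stat.*, 2015.
13. M. Sharir, P. K. Agarwal. *Davenport–Schinzel Sequences and Their Geometric Applications.* Cambridge University Press, 1995.
14. J. L. Bentley. Multidimensional divide-and-conquer. *Commun. ACM*, 1980.
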